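# Electrical Conductivity of the Weakly Coupled Hubbard Model: Drude Weight of the Exact Ground State near Half Filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-frequency optical weight of the square-lattice Hubbard model at weak coupling, with no assumption on the nature of the ground state. For any $N\ge2$, the weight in a frequency window of width $|U|^N$ is proved to equal the second-order Fermi liquid expression for the Drude weight, up to $o(U^2)$. The estimate is uniform in the density down to dopings $|1-n|=|U|^{2-\nu}$, with $\nu>0$ arbitrary. The second-order coefficient diverges at half filling as a single logarithm, in spite of the van Hove singularity, and its amplitude is given explicitly. It follows that, within this range, the weight is largest at a doping proportional to $|U|\sqrt{\ln(1/|U|)}$ and falls logarithmically at smaller doping.

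**Keywords:** Drude weight, Hubbard model, Umklapp process, van Hove singularity, renormalization group

## 1. Introduction

The Drude weight $D$ distinguishes a metal from an insulator [1]. On a lattice it depends on the interaction, because collisions do not conserve the current. Okabe [2] expressed $D$ through the quasiparticle current and evaluated it to second order in $U$ for the square-lattice Hubbard model. His numerical curves turn downwards before half filling, so that a weakly coupled metal resembles a doped insulator.

That calculation assumes a paramagnetic Fermi liquid, and it omits the neighbourhood of the van Hove filling. Mu, Sun and Millis [3] later computed the conductivity to the same order. They concluded from their numerical results that the correction to $D$ diverges at least logarithmically at half filling.

Two questions remain. The first is whether the expansion describes the true ground state, which is expected to be superconducting or magnetically ordered. The second is the law of the downturn. The two are linked, because the downturn moves into the singular region as $U\to0$.

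The rigorous results known to us do not answer them. The Drude weight has been controlled in one dimension [4]. Convergent expansions in two dimensions require a positive temperature [5, 6] or an asymmetric Fermi surface [7]. Lucas [8] has proved that Umklapp scattering is very slow at low density, which is the opposite regime to the one needed here.

We answer both questions for every frequency resolution that is a power of $U$. The method is a sequence of unitary transformations that remove large energy transfers. This idea is due to Głazek and Wilson [9]. It was applied to Landau quasiparticles by Taillat and Kurkjian [10], and a rigorous Schrieffer–Wolff construction underlies ref. [8]. Our main tool is an operator-norm bound for multiscale graphs. It combines the cluster power counting of Gallavotti and Nicolò [11], the graph-sum method of Mingo and Speicher [12], and an anticommutator estimate of the kind used by Christiansen, Hainzl and Nam [13].

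The results are stated in §2. In §3 we introduce the graph operators, and in §4 we use them to map the ground state to a Fermi sea. The conductivity is calculated in §5 and its behaviour near half filling in §6. Discussions follow in §7, and the norm bound is proved in the Appendix.

## 2. Linear Response Theory

### 2.1 Definitions

On a periodic $L\times L$ lattice, in units $4t=e=1$, let

$$H=T+UQ,\qquad T=\sum_{k\sigma}\varepsilon_k\hat n_{k\sigma},\qquad Q=\sum_x\hat n_{x\uparrow}\hat n_{x\downarrow},\qquad \varepsilon_k=-\tfrac12(\cos k_x+\cos k_y).$$

The current is $J=\sum v_k\hat n_{k\sigma}$, with $v=\nabla\varepsilon$. Let $\psi$ be any ground state with $N_e$ electrons, where $N_e/L^2\to n$. Denote the eigenstates by $|r\rangle$ and the excitation energies by $\omega_r$. The Kubo formula for $\sigma=(\sigma_{xx}+\sigma_{yy})/2$ gives

$$W_L(\Omega)\equiv\Omega\,\sigma(i\Omega)=-\frac{\langle T\rangle}{2L^2}-R,\qquad R=\frac1{L^2}\sum_{i=x,y}\sum_r\frac{\omega_r|\langle r|J_i|\psi\rangle|^2}{\omega_r^2+\Omega^2}.\tag{2.1}$$

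Equivalently, $\pi W_L=\int{\rm Re}\,\sigma(\omega)\,\Omega^2(\omega^2+\Omega^2)^{-1}d\omega$. Thus $\pi W_L$ is the Drude weight at resolution $\Omega$, and $W_L$ corresponds to $n/m'$ of ref. [2].

Let $\mu_0$ be the free chemical potential at density $n$, and put $\xi=\varepsilon-\mu_0$. All momentum measures are normalized to one. We write $\int^\xi$ for the integral over $k_1,k_2,k_3$, with $k_4=k_1+k_2-k_3$, restricted to $\xi(k_1),\xi(k_2)>0>\xi(k_3),\xi(k_4)$. With $\Delta f=f(k_1)+f(k_2)-f(k_3)-f(k_4)$ and $E=\Delta\varepsilon$, the coefficients of ref. [2] are

$$W_0(n)=-\int_{\xi<0}\varepsilon_k,\qquad W_2(n)=-\int^\xi\left(\frac1{2E}+\frac{|\Delta v|^2}{E^3}\right).\tag{2.2}$$

### 2.2 Results

**Theorem 1.** *Fix $0<\nu<1$, $N\ge2$ and $0<n_0<1$. There are $U_0,C>0$ such that, whenever*

$$0<|U|\le U_0,\qquad |U|^{2-\nu}\le|1-n|\le1-n_0,\qquad |U|^N\le\Omega\le U^2,$$

*one has*

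$$\limsup_{L\to\infty}\big|W_L(\Omega)-W_0(n)-U^2W_2(n)\big|\le C|U|^{2+\nu/10}.\tag{2.3}$$

**Theorem 2.** *There is a constant $c_1$ such that, as $n\to1$,*

$$W_2(n)=-c_0\ln\frac1{|\mu_0|}+c_1+o(1).\tag{2.4}$$

*The amplitude is finite and positive, and equals*

$$c_0=\frac3{\pi^3}\int_{[0,2\pi]^3}\frac{d^3b}{(2\pi)^3}\,(s_1+s_2-s_3-s_4)^2P(s,0).\tag{2.5}$$

*Here $s_i=\sin b_i$ and $b_4=b_1+b_2-b_3$. The function $P(s,y)$ is the volume of the polyhedron of points $(a_1,a_2,a_3)\in\mathbb R^3$ satisfying, with $a_4=a_1+a_2-a_3$,*

$$a_1s_1,\ a_2s_2>y>a_3s_3,\ a_4s_4,\qquad a_1s_1+a_2s_2-a_3s_3-a_4s_4\le1 .$$

**Corollary.** *In the range of Theorem 1, let $W[\delta]$ be any limit point of $W_L(\Omega)$ at doping $|1-n|=\delta$. Put*

$$\delta_*=\frac{2\sqrt{2c_0}}{\pi}\,|U|\sqrt{\ln(1/|U|)}.$$

*As $U\to0$, for fixed $x>0$ and $1<\beta\le2-\nu$,*

$$W[x\delta_*]-W[\delta_*]=c_0U^2\Big(\ln x-\frac{x^2-1}2\Big)+o(U^2),\tag{2.6}$$

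$$W[|U|^\beta]=\frac2{\pi^2}-(\beta c_0+o(1))\,U^2\ln\frac1{|U|}.\tag{2.7}$$

*Any doping at which $W$ is within $o(U^2)$ of its supremum over this range equals $(1+o(1))\delta_*$.*

We shall need one geometric estimate. Its proof, given in §6.1, is independent of §§3–5.

**Lemma 1.** *Let $n_0\le n\le2-n_0$. Suppose that $|\xi'-\xi|\le\kappa$ and ${\rm Lip}(\xi'-\xi)\le\kappa$. If $\eta+\kappa\le c|\mu_0|$ with $c$ small, then*

$$\big|\{|\xi'|\le\eta\}\big|\le C\eta\ln\frac2{|\mu_0|},\qquad \int|\Delta v|^2\prod_{i=1}^4\mathbf 1(|\xi'(k_i)|\le\eta)\le C\eta^3\Big(\frac{\eta+\kappa}{|\mu_0|}\Big)^{1/4}.$$

Constants may depend on $\nu,N,n_0$, but not on $U,L,n,\Omega$. We take $|U|$ small and then $L$ large. Volume bounds such as Lemma 1 then hold also for lattice sums, since the dispersions are uniformly Lipschitz. We fix the parameters

$$\lambda=|U|^{\nu/32},\quad \ell=\ln^2|U|,\quad u=|U|\lambda^{-3},\quad \kappa=u^2\lambda^{-2}=|U|^{2-\nu/4},\quad \rho_j=\lambda^{j+2}.$$

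The free density of states has a logarithmic singularity, so $|\mu_0|\ge|U|^{2-\nu}/\ell\gg\kappa$.

## 3. Graph Operators

### 3.1 Definitions

We work with nested momentum sets $B_0\supset B_1\supset\dots\supset B_j$, where $B_0$ is the whole zone. Each difference $B_h\setminus B_{h+1}$ is divided into an empty part $X_h^+$ and an occupied part $X_h^-$. The sets $X_h^\pm$ and $B_h$ are called *cells*. They will satisfy

$$|B_h|\le\ell\lambda^h,\qquad |X\triangle(X+q)|\le C\ell|q|\quad\text{for every cell }X.\tag{3.1}$$

Consider a connected graph $G$ with $p$ Hubbard vertices. Each vertex has four half-lines, one for each field in $Q$. Some pairs $\hat c,\hat c^*$ of equal spin are joined into *lines*, and the remaining half-lines are *legs*.

Every line or leg $e$ carries a function $g_e(k)$ with $|g_e|\le1$. It is supported either in some $B_h\setminus B_{h+1}$ with $h<j$, or in $B_j$. The index $h$ or $j$ is the *scale* of $e$.

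The operator $A_G$ is defined by the usual rules. A line gives the factor $\check g_e(x-x')$, where $\check g(x)=L^{-2}\sum_kg(k)e^{ikx}$. A leg gives a field whose Fourier components are multiplied by $g_e$. Creation operators stand on the left, and all vertex positions are summed. We also admit $\sum_kg(k)\hat n_{k\sigma}$ as a graph with $p=0$.

An *$h$-cluster* is a connected component of the subgraph formed by all vertices and the lines of scale $<h$. Let $\gamma_h$ count the $h$-clusters that have no leg of scale $<h$ and at least four half-lines of scale $\ge h$. The weight of the graph is

$$w_j(G)=\ell^p\lambda^{\gamma_1+\dots+\gamma_j}.$$

A *graph operator* has the form $A={\rm const}+\int A_G\,d\varsigma(G)$, with $\varsigma$ a complex measure. Its *size* $|A|_j$ is the infimum of $\int w_j\,|d\varsigma|$ over such representations. Only graphs whose number of vertices is bounded independently of $U$ and $L$ will occur, and constants may depend on this bound.

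The *regular size* $|A|'_j$ is defined in the same way, with two changes. Each $g_e$ must be a function $f_e$, $|f_e|\le1$, times the indicator of $X_h^\pm$ or $B_j$. The weight is multiplied by $1+\rho_j\sum_e{\rm Lip}f_e$.

### 3.2 Estimates

Let $\Phi$ be any Fermi sea, and let $\alpha,\alpha^*$ annihilate and create its particles and holes. Let $\mathcal N_X$ count the excitations with momentum in $X$. Let $\mathbb P_XA$ be obtained from $A$ by taking the expectation in $\Phi$ over the modes outside $X$.

**Lemma 2.** *Let $A$ be a graph operator without constant term, and write $|A|=|A|_j$.*

*(a) $\|A\|\le C|A|L^2$.*

*(b) In any state, $|\langle A-\mathbb P_XA\rangle|\le C|A|L\langle\mathcal N_{X^c}\rangle^{1/2}$.*

*(c) Write $A$ in normal order with respect to $\Phi$. A graph with one leg restricted to $\alpha^*_k$, $k\in X$, and another to $\alpha_{k'}$, $k'\in X$, has expectation at most $Cw_j\langle\mathcal N_X\rangle$ in modulus.*

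*(d) On states with a bounded number of excitations, the terms of $A$ containing both an $\alpha^*$ and an $\alpha$ have norm at most $C|A|$.*

*(e) The component of $A\Phi$ orthogonal to $\Phi$ with all excitations in $X$ has squared norm at most $C|A|^2|X|L^2$.*

The proof is in the Appendix. We say that $A$ *lives on* $B_j$ if all its legs have scale $j$. We write $\mathbb P_j$ for $\mathbb P_{B_j}$, the occupied cells being the $X_h^-$.

**Lemma 3.** *(a) For both sizes, $|[A,A']|_j\le C|A|_j|A'|_j$ and $|A|_{j+1}\le C|A|_j$.*

*(b) If $A$ lives on $B_j$, then*

$$\mathbb P_{j+1}A={\rm const}+\sum_{k\in B_{j+1},\sigma}\delta_\sigma(k)\hat n_{k\sigma}+A',$$

*where $A'$ has at least four legs and*

$$|A'|'_{j+1}\le C\lambda|A|'_j,\qquad \sup|\delta_\sigma|+\rho_j\,{\rm Lip}\,\delta_\sigma\le C|A|'_j .$$

*Proof.* (a) By Wick's theorem a commutator is a sum of graphs obtained by joining legs. Joining legs of scale $\ge h$ does not change the $h$-clusters. Joining legs of scale $<h$ affects only clusters that were not counted. Hence $\gamma_h$ is at least the sum of its former values. Subdividing $B_j$ leaves $\gamma_1,\dots,\gamma_j$ unchanged. The Lipschitz factor is submultiplicative and decreases with $j$.

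(b) The operation $\mathbb P_{j+1}$ joins some legs by lines in $X_j^-$ and restricts the others to $B_{j+1}$. Each $(j+1)$-cluster then has an even number of half-lines of scale $j+1$. If this number were always two, the connected graph would have at most two legs. Hence $\gamma_{j+1}\ge1$ for the graphs of $A'$.

Now take a graph with two legs. Choose a spanning tree that restricts to a spanning tree of every cluster. There are $p$ lines outside it, the loop lines. If the $h$-clusters have $n_c$ half-lines of scale $\ge h$, the number of loop lines of scale $\ge h$ is $\sum_c(n_c/2-1)\ge\gamma_h$. Integration over the loop momenta gives $|\delta|\le w_j$.

To compare $k$ and $k+q$ in $B_{j+1}$, route $q$ through the tree and change one factor at a time. A change of $f_e$ costs $|q|\,{\rm Lip}f_e$. An indicator on a leg or a bridge does not change, since these carry the external momentum. For any other tree line, exchange it with a loop line and use eq. (3.1). The cost is at most $C\ell|q|/(\ell\lambda^j)\le C|q|/\rho_j$. ∎

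## 4. Quasiparticle Transformation

The ground-state energy per site converges uniformly to a convex function of the density. Let $\mu$ be a subgradient of this function at $n$. Then $\mu$ is bounded, and $\psi$ minimizes $H-\mu\hat N_e$ on the whole Fock space up to $o(L^2)$.

We perform $j_*$ steps, each carried to order $m$. Both integers are independent of $U$ and are chosen later. An error is *negligible* if it is $O(|U|^M)$, per site for extensive quantities, where $M\to\infty$ as $m\to\infty$ at fixed $j_*$.

### 4.1 Inductive hypothesis

Step $j$ uses a dispersion $\xi_j$, with $\xi_0=\varepsilon-\mu$, and the operator $T_j=\sum\xi_j(k)\hat n_{k\sigma}$. The *$j$-transfer* $\omega_j$ of a monomial is its eigenvalue under $[T_j,\,\cdot\,]$.

The step produces an anti-Hermitian operator $S_j$ living on $B_j$, with $|S_j|_j\le u$. We put

$$\psi_{j+1}=e^{S_j}\psi_j,\qquad \theta_j=\sum_{r\le m}\frac{{\rm ad}_{S_j}^r}{r!},\qquad \Theta_j=\theta_{j-1}\cdots\theta_0,$$

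with $\psi_0=\psi$. By Taylor's formula and Lemmas 2(a) and 3(a), $\theta_jA$ differs from $e^{S_j}Ae^{-S_j}$ by at most $Cu^m|A|_jL^2$ in norm.

The hypothesis at step $j$ consists of eq. (3.1) and four further statements.

(i) Up to a constant and a term of negligible size,

$$\Theta_j(H-\mu\hat N_e)=T_j+V_j+\sum_{i<j}Z_i .$$

The $Z_i$ are Hermitian, with $|Z_i|_j\le C|U|\ell\lambda^i$ and $\mathbb P_{i+1}Z_i=0$. Both $Z_i$ and $V_j$ have $i$-transfer at most $C\rho_i$.

(ii) $V_j=UQ_j+V_j^{(2)}$ lives on $B_j$, and

$$|Q_j|'_j\le C\ell\lambda^j,\qquad |V_j^{(2)}|'_j\le CU^2\ell^2\lambda^{j-2}.$$

Here $Q_j$ is $Q$ with its momenta restricted to $B_j$ and its monomials multiplied by $\chi_0\cdots\chi_{j-1}$. We have set $\chi_i=\chi(\omega_i/\rho_i)$, where $\chi$ is smooth and even, $0\le\chi\le1$, $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $(-2,2)$.

(iii) ${\rm Lip}(\xi_j-\varepsilon)\le u^2$, and $|\xi_{i+1}-\xi_i|\le C|U|\ell\lambda^i$ for $i<j$.

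(iv) $\langle\psi_j,\mathcal N_{B_j^c}\psi_j\rangle$ is negligible, excitations being counted from the sea $\{\xi_j<0\}$.

For $j=0$ these hold with $V_0=UQ$.

### 4.2 The next shell

We first show that

$$\big|\{|\xi_j|\le2\lambda^{j+1}\}\big|\le\ell\lambda^{j+1}.\tag{4.1}$$

By (iii), $\xi_j=\varepsilon-{\rm const}+O(u^2)$. If $\lambda^{j+1}\ge u^2$, eq. (4.1) follows from the free density of states.

Suppose $\lambda^{j+1}<u^2$. The transformations conserve the particle number, so (iv) gives $n=2|\{\xi_j<0\}|+O(\ell\lambda^j)$. The free density of states is bounded below in the band. Therefore

$$|\xi_j-\xi|\le C(u^2+\ell\lambda^j)\le\kappa,\tag{4.2}$$

and eq. (4.1) follows from Lemma 1.

Apply the weak-type inequality for the Hardy–Littlewood maximal function to the distribution of $|\xi_j|$ on $[0,2\lambda^{j+1}]$. It gives a threshold $\eta_{j+1}\in[\lambda^{j+1}/2,\lambda^{j+1}]$ such that

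$$\big|\{\,\big||\xi_j|-\eta_{j+1}\big|\le s\}\big|\le C\ell s\qquad(0<s\le\lambda^{j+1}).$$

Set $B_{j+1}=\{|\xi_j|\le\eta_{j+1}\}$, and divide $B_j\setminus B_{j+1}$ according to the sign of $\xi_j$. Then eq. (3.1) holds for a shift by one lattice momentum, and hence for all shifts.

By (iii) the shells are nested. Outside $B_{j+1}$, all subsequent dispersions have the sign of $\xi_j$ and modulus at least $\lambda^{j+1}/3$.

### 4.3 Removal of large transfers

Let $\Pi$ multiply each monomial by $\chi_j$, and let $\Gamma$ multiply it by $(1-\chi_j)/\omega_j$. Then $[T_j,\Gamma A]=A-\Pi A$.

Both maps are integrals of $e^{itT_j}Ae^{-itT_j}$ against bounded kernels that decay rapidly in $\rho_jt$. This evolution multiplies each leg by $e^{\pm it\xi_j}$. Consequently

$$|\Pi A|'_j\le C|A|'_j,\qquad |\Gamma A|'_j\le C|A|'_j/\rho_j .$$

Define $S_j=\sum_{r\le m}S^{(r)}$ recursively by $S^{(r)}=\Gamma F^{(r)}$. Here $F^{(r)}$ is the term of order $r$ in $V_j$ of $e^{{\rm ad}S_j}(T_j+V_j)$, with $[S^{(r)},T_j]$ omitted. In particular $F^{(1)}=V_j$. Lemma 3(a) and induction on $r$ give

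$$|F^{(r)}|'_j\le C\rho_j(|V_j|'_j/\rho_j)^r,\qquad |V_j|'_j/\rho_j\le C|U|\ell\lambda^{-2}\ll u .$$

Up to a term of negligible size we therefore have

$$\theta_j(T_j+V_j)=T_j+V_j',\qquad V_j'=\sum_{r\le m}\Pi F^{(r)}.$$

Moreover,

$$|V'_j-U\Pi Q_j|'_j\le CU^2\ell^2\lambda^{j-2},\qquad |S_j-U\Gamma Q_j|_j\le u^2.\tag{4.3}$$

Apply Lemma 3(b) to $V'_j$. Call the part with four or more legs $V_{j+1}$. It satisfies (ii), since it has gained a factor $\lambda$.

The two-leg part $\delta_j$ is independent of spin by symmetry. The contribution of $U\Pi Q_j$ to it is the constant $U|X_j^-|$. By eq. (4.3), the rest has Lipschitz constant at most $CU^2\ell^2\lambda^{-4}\ll u^2$. Extend $\delta_j$ to the whole zone with the same supremum and Lipschitz constant, and put

$$\xi_{j+1}=\xi_j+\delta_j,\qquad Z_j=V_j'-\mathbb P_{j+1}V'_j-\sum_{k\notin B_{j+1},\sigma}\delta_j(k)\big(\hat n_{k\sigma}-\mathbf 1(\xi_j(k)<0)\big).$$

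This gives (iii), and $T_j+V_j'={\rm const}+T_{j+1}+V_{j+1}+Z_j$.

The earlier $Z_i$ are replaced by $\theta_jZ_i$. Since $S_j$ lives on $B_{i+1}$, the map $\theta_j$ commutes with $\mathbb P_{i+1}$. Transfers add under commutation and are unchanged by contraction, and the number of operations is bounded. Hence (i) holds at step $j+1$.

### 4.4 Absence of excitations outside the shell

It remains to prove (iv). Expectations in this subsection refer to $\psi_{j+1}$.

Since $S_j$ commutes with $\mathcal N_{B_j^c}$, Lemma 2(b) shows that $\langle Z_i\rangle$ is negligible for $i<j$. The minimum of $T_j+V_j'$ is attained in a state without excitations outside $B_j$, and there these $Z_i$ have zero expectation. Using that state as a trial state, we find that $\langle T_j+V_j'\rangle$ exceeds the minimum only negligibly.

For $\lambda^{j+3/2}\le\eta\le\lambda^{j+1}$, let $X(\eta)=\{|\xi_j|>\eta\}$ and $\mathcal N(\eta)=\langle\mathcal N_{X(\eta)}\rangle$. Put $\mathbb P=\mathbb P_{X(\eta)^c}$. The operator $\mathbb P(T_j+V'_j)$ is bounded below by the same minimum, so

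$$\eta\,\mathcal N(\eta)\le|\langle V_j'-\mathbb PV_j'\rangle|+\text{negligible}.$$

Write $V'_j-\mathbb PV_j'$ in normal order with respect to the sea. Every monomial has a factor in $X(\eta)$, a bounded degree, and a transfer at most $2\rho_j\ll\eta$. It must therefore contain both a creator and an annihilator in $X(\eta/C)$.

Split all legs according to $\alpha$ or $\alpha^*$ and to membership of $X(\eta)$ and $X(\eta/C)$. The classes without such a pair sum to zero, and Lemma 2(c) applies to the others. Since $C|V_j'|_j/\eta\le u$, we obtain

$$\mathcal N(\eta)\le u\,\mathcal N(\eta/C)+\text{negligible}.$$

Iterating $m$ times from $\eta=\eta_{j+1}$ proves (iv).

### 4.5 The normal form

Stop at $j=j_*$, and drop this index from the sizes. Let $\xi_*=\xi_{j_*}$ and $\Theta=\Theta_{j_*}$, and let $\Phi$ be the sea $\{\xi_*<0\}$. Define

$$T_*=\sum|\xi_*(k)|\alpha^*_{k\sigma}\alpha_{k\sigma},\qquad \mathcal Z=\sum_{j<j_*}Z_j,\qquad H_*=T_*+\mathcal Z .$$

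The state $\psi_{j_*}$ has at most $C\ell\lambda^{j_*}$ excitations per site. Given any $M$, we may therefore choose $j_*$ and then $m$ so that, by Lemma 2(b),

$$\langle\psi,A\psi\rangle=\langle\Phi,(\Theta A)\Phi\rangle+O(|U|^M|A|L^2),\qquad |\Theta(H-\mu\hat N_e)-H_*|\le C|U|^M.\tag{4.4}$$

Up to relative errors $O(|U|^M)$ in size, $\Theta$ preserves commutators. To the same accuracy it has an inverse $\Theta^-$, obtained by reversing the order and the signs of the $S_j$.

The operator $Z_j$ annihilates every state with $T_*\le\lambda^{j+1}/4$. Indeed, it changes $T_*$ by at most $C\rho_j$. Neither the initial nor the final state can then have an excitation outside $B_{j+1}$, and $\mathbb P_{j+1}Z_j=0$.

In particular $H_*\Phi=0$, and every normal-ordered term of $Z_j$ contains both an $\alpha^*$ and an $\alpha$. Put $K=(T_*+\Omega)^{1/2}$. On states with a bounded number of excitations, Lemma 2(d) now gives

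$$\|K^{-1}\mathcal ZK^{-1}\|\le C\sum_j|Z_j|\lambda^{-j-1}\le u.\tag{4.5}$$

This relative bound is what permits an expansion at frequencies far below $|U|$.

## 5. Perturbation Theory

### 5.1 The current response

On number-conserving operators define

$$\|Y\|_H^2=L^{-2}\langle\psi,[Y^*,[H,Y]]\psi\rangle=L^{-2}\sum_r\omega_r\big(|\langle r|Y|\psi\rangle|^2+|\langle r|Y^*|\psi\rangle|^2\big).$$

This is a seminorm, because $\omega_r\ge0$. The map $({\rm ad}_H-i\Omega)^{-1}$ has norm at most $1/\Omega$ with respect to it. By eq. (2.1), $R=(R_x+R_y)/2$, where

$$R_i=\|({\rm ad}_H-i\Omega)^{-1}J_i\|_H^2 .$$

We fix one component and write $J$ for it. Let $\phi$ be the part of $(\Theta J)\Phi$ orthogonal to $\Phi$, and define

$$x_0=(T_*-i\Omega)^{-1}\phi,\qquad x_{s+1}=-(T_*-i\Omega)^{-1}\mathcal Zx_s,\qquad x=\sum_{s\le r}x_s .$$

By eq. (4.5), $\|Kx_s\|\le Cu^s\|K^{-1}\phi\|$. Hence

$$\|(H_*-i\Omega)x-\phi\|=\|\mathcal Zx_r\|\le Cu^rL/\Omega.\tag{5.1}$$

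We have $x=A\Phi$, where $A$ is a graph operator containing only factors $\alpha^*$ and $|A|\le C\Omega^{-r-1}$. This follows from $(T_*-i\Omega)^{-1}=i\int_0^\infty e^{-\Omega t-itT_*}dt$ and $\mathcal ZA\Phi=[\mathcal Z,A]\Phi$.

Put $Y=A-A^*$ and $\Xi=[H_*,Y]-i\Omega Y-\Theta J$. Apart from multiples of $\Phi$, both $\Xi\Phi$ and $\Xi^*\Phi$ equal the vector in eq. (5.1). For $\hat Y=\Theta^-Y$, eq. (4.4) and $H_*\Phi=0$ then give

$$\|({\rm ad}_H-i\Omega)\hat Y-J\|_H^2\le Cu^{2r}\Omega^{-2}+C|U|^M\Omega^{-2r-2},$$

$$\|\hat Y\|_H^2=2L^{-2}\langle x,H_*x\rangle+O(|U|^M\Omega^{-2r-2}).$$

Choose $r$ large in terms of $N$, and then $M$ large in terms of $r$ and $N$. We may also assume $\lambda^{j_*}\le\Omega u^2$. Using eq. (4.5) once more, we find

$$R_i=\frac2{L^2}\Big\langle\phi,\frac{T_*}{T_*^2+\Omega^2}\phi\Big\rangle+O\big(uL^{-2}\|K^{-1}\phi\|^2+U^4\big).\tag{5.2}$$

A state with $T_*\le\lambda^h/4$ has all its excitations in $B_h$. Summing Lemma 2(e) over $h$ gives, for any graph operator $A$,

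$$\|K^{-1}(A-\langle A\rangle_\Phi)\Phi\|^2\le C\ell\lambda^{-1}|A|^2L^2.\tag{5.3}$$

Let $S$ be the sum over $j<j_*$ of the first-order generators $U\Gamma Q_j$. By eq. (4.3), $\Theta J=J+[S,J]+O(u^2)$ in size. Also, $\Phi$ is an eigenvector of $J$. By eq. (5.3), replacing $\Theta J$ by $[S,J]$ and dropping the error in eq. (5.2) changes $R_i$ by $O(\ell\lambda^{-1}u^3)$.

By momentum conservation, $S\Phi$ is a multiple of $\Phi$ plus states with two particles and two holes. The amplitude of such a state is $UL^{-2}\mathsf s$, where

$$\mathsf s=\sum_{j<j_*}\chi_0\cdots\chi_{j-1}\frac{1-\chi_j}{\omega_j}.$$

Write $E_*=\Delta\xi_*$ for its energy. The restriction to $B_j$ has been omitted, because $\chi_{j-1}\ne0$ implies $E_*\le3\lambda^{j+1}$.

Where $\chi_j\ne1$, statement (iii) gives $\omega_j=E_*(1+O(u))$. The sum therefore telescopes:

$$|\mathsf s|\le C/E_*,\qquad \mathsf s=\frac{1+O(u)}{E_*}\ \ (E_*\ge\lambda^{j_*}),\qquad \mathsf s=0\ \ (E_*\le\tfrac12\lambda^{j_*+1}).\tag{5.4}$$

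We obtain

$$R=U^2\int^{\xi_*}\mathsf s^2|\Delta v|^2\frac{E_*}{E_*^2+\Omega^2}+O(\ell\lambda^{-1}u^3),\tag{5.5}$$

where the integral is still a lattice sum.

### 5.2 Drude weight

We next expand $\langle\Phi,(\Theta T)\Phi\rangle$. Every commutator $[A,T]$ has zero expectation in $\Phi$. The first-order terms therefore vanish. By the Jacobi identity, the second-order terms combine to $\frac12\langle[S,[S,T]]\rangle_\Phi$. Thus

$$L^{-2}\langle T\rangle=L^{-2}\langle T\rangle_\Phi+U^2\int^{\xi_*}\mathsf s^2\Delta\varepsilon+O(u^3).\tag{5.6}$$

The sea $\Phi$ has density $n+O(|U|^M)$. By eq. (4.2) it differs from the free sea only where $|\xi|\le\kappa$. Hence $L^{-2}\langle T\rangle_\Phi=-2W_0+O(\ell\kappa^2)$.

Finally we compare eqs. (5.5) and (5.6) with eq. (2.2). Divide the excitation energies into dyadic intervals around values $\eta$. The configurations in one interval have measure at most $C(\ell\eta)^3$. Put $\kappa_1=|U|^{2-\nu/2}$.

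For $\eta\ge\kappa_1$, the integrands agree up to a relative error $O(u+(\kappa+\Omega)/\kappa_1)$. The domains agree except where some $|\xi(k_i)|\le\kappa$, a set of measure at most $C\ell^3\eta^2\kappa$. The Riemann sums of the free integrands converge as $L\to\infty$. The total difference is $O(\ell^4|U|^{\nu/4})$.

For $\eta<\kappa_1$, the kinetic terms are $O(\ell^3\kappa_1^2)$. For the current terms we apply Lemma 1 to $\xi$ and to $\xi_*$. By eq. (5.4), only $O(\ln(1/|U|))$ intervals contribute to the sum involving $\xi_*$. These terms are therefore

$$O\big(\ell(\kappa_1/|\mu_0|)^{1/4}\big)=O(\ell^2|U|^{\nu/8}).$$

After multiplication by $U^2$, these errors are $O(|U|^{2+\nu/10})$, and so are the remainders in eqs. (5.5) and (5.6). This proves Theorem 1. ∎

## 6. Approach to Half Filling

### 6.1 Phase space

Parametrize the zone by $k=(a+b,\,a-b+\pi)$, with $a$ and $b$ taken modulo $2\pi$. This is a measure-preserving double cover, on which

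$$\varepsilon=\sin a\sin b,\qquad |\nabla_kf|^2=\tfrac12(f_a^2+f_b^2).$$

Let $\bar a,\bar b$ be the distances of $a,b$ from $\pi\mathbb Z$. The torus consists of sixteen squares, on each of which $\bar a,\bar b$ are affine coordinates. We treat together the case of Lemma 1 and the case $\kappa=0$, $\eta\le1$. Put $\tau=\max(\eta,|\mu_0|)$.

The shell $\{|\xi'|\le\eta\}$ lies in $\bar a\bar b\le C\tau$. In each square, cut the part with $\bar b\ge\bar a$ into dyadic pieces $\bar b\asymp r$, where $\sqrt\tau\lesssim r\lesssim1$. Include the region $\bar b\lesssim\sqrt\tau$ in the first piece. Treat the part with $\bar a\ge\bar b$ symmetrically, and give the mirror image of the piece $r$ the label $\tau/r$. This resembles the anisotropic sectors of ref. [6].

On a piece with label $r$ we have $\bar b\le Cr$ and $\bar a\le C\tau/r$. An unmirrored piece has slices at fixed $b$ of length at most $C\eta/r$. This is immediate if $\tau\asymp\eta$, and otherwise follows from $|\partial_a\xi'|\ge cr$. Each piece thus has area at most $C\eta$, which proves the first bound of Lemma 1.

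Consider four pieces, with smallest label $r_-$ and largest label $r_+$. Let $\mathcal M$ be the measure of the momentum-conserving quadruples in them. We claim that

$$\mathcal M\le C\eta^3\,r_-/r_+,\qquad |\Delta v|^2\le C(r_+^2+\tau^2/r_-^2).\tag{6.1}$$

The second bound follows from $|v|\le C(\bar a+\bar b)$. For the first, fix the momenta in the two other pieces, at a cost $C\eta^2$. The momentum in the piece $r_+$ is then confined to a $b$-interval of length $Cr_-$. If that piece is unmirrored, the slice bound gives the claim. If the piece $r_-$ is mirrored, we exchange $a$ and $b$. In the remaining case $r_-\asymp r_+$, and the area bound suffices.

Under the hypothesis of Lemma 1, put $\vartheta=(\eta+\kappa)/|\mu_0|$. An unmirrored piece lies within $C(\eta+\kappa)/r$ of the curve

$$\bar a=f(\bar b)=\arcsin(|\mu_0|/\sin\bar b),\qquad f''\ge c|\mu_0|/r^3 .$$

If all four momenta lie in this piece, convexity forces $|b_1-b_3||b_1-b_4|\le C\vartheta r^2$. Their measure is then at most $Cr^3\vartheta^{1/2}(\eta/r)^3=C\eta^3\vartheta^{1/2}$.

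This measure is the fourth power of the $\ell^4$ norm of the Fourier coefficients of the indicator of the piece. Hölder's inequality therefore gives $\mathcal M\le C\eta^3\vartheta^{1/2}$ for any four pieces. Combining this with eq. (6.1),

$$\mathcal M\le C\eta^3\vartheta^{1/4}(r_-/r_+)^{1/2}.$$

For given $r_\pm$ there are at most $C(1+\ln(r_+/r_-))^2$ choices of pieces. With the velocity weight in eq. (6.1), the sum over $r_\pm$ is bounded. This proves Lemma 1. ∎

### 6.2 The logarithm

Define $\Psi(\eta)=\int^\xi|\Delta v|^2\,\mathbf 1(E\le\eta)$, so that

$$\int^\xi\frac{|\Delta v|^2}{E^3}=3\int_0^\infty\frac{\Psi(\eta)}{\eta^4}\,d\eta.\tag{6.2}$$

Summing eq. (6.1) gives $\Psi(\eta)\le C\eta^3$, with no logarithm. The reason is that the velocity vanishes at the saddle points.

Let $\tau$ be small and $\sqrt\tau\ll z<1$. Consider the two disjoint regions in which all four $|\sin b_i|\ge z$, or all four $|\sin a_i|\ge z$. Outside them we have $r_-\le Cz$ and $\tau/r_+\le Cz$. By eq. (6.1), this remainder contributes at most $Cz^{1/2}\eta^3$ to $\Psi$.

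The two regions contribute equally. In the first, each $a_i$ is within $C\tau/z$ of $\pi\mathbb Z$. The covering transformation $(a,b)\to(a+\pi,b+\pi)$ moves $a_1,a_2,a_3$ near zero and supplies a factor $2^3$. We then have

$$\xi(k_i)=a_is_i-\mu_0+O(\tau^3/z^3),\qquad |\Delta v|^2=\tfrac12(s_1+s_2-s_3-s_4)^2+O(\tau/z).$$

Rescale $a_i$ by $\eta$ and put $y=\mu_0/\eta$. Without the error terms, the two regions give $\eta^3\varphi_z(y)$, where

$$\varphi_z(y)=\frac1{\pi^3}\int_{|s_i|\ge z}\frac{d^3b}{(2\pi)^3}(s_1+s_2-s_3-s_4)^2P(s,y).$$

The polyhedron lies in a box of side $C(1+|y|)/z$. The error terms change each defining inequality by $O(\tau^3/z^3\eta)$. For $\eta\ge|\mu_0|^{5/4}$ and $z\ge\tau^{1/7}$, their total effect on $\Psi/\eta^3$ is therefore $O(\tau z^{-6})$.

Let $\eta\to0$ at fixed $y$ in the bound on the remainder. This shows that $\varphi=\lim_{z\to0}\varphi_z$ satisfies $0\le\varphi-\varphi_z\le Cz^{1/2}$. The choice $z=\tau^{1/7}$ then gives

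$$\Psi(\eta)/\eta^3=\varphi(\mu_0/\eta)+O(\tau^{1/14})\qquad(\eta\ge|\mu_0|^{5/4}).\tag{6.3}$$

Lemma 1 implies $\varphi(y)=O(|y|^{-1/4})$ for large $|y|$. For $|y|\le1$ we have $|\varphi_z(y)-\varphi_z(0)|\le C|y|z^{-3}$, and hence $\varphi(y)=\varphi(0)+O(|y|^{1/7})$. Finally $\varphi(0)>0$, because $P(s,0)>0$ when the $s_i$ do not all have the same sign.

By particle–hole symmetry we may take $\mu_0>0$. We split eq. (6.2) into three ranges.

- For $\eta<\mu_0^{5/4}$, Lemma 1 bounds the contribution by $C\mu_0^{1/16}$.
- For $\mu_0^{5/4}\le\eta\le\mu_0^{1/2}$, eq. (6.3) and the two estimates on $\varphi$ give $\frac32\varphi(0)\ln(1/\mu_0)+{\rm const}+o(1)$.
- For $\eta>\mu_0^{1/2}$, we have $\Psi/\eta^3-\varphi(0)=O(\eta^{1/14})$ when $\eta\le1$. Dominated convergence gives another term $\frac32\varphi(0)\ln(1/\mu_0)+{\rm const}+o(1)$.

The term $\int^\xi1/E$ is continuous at $\mu_0=0$, since the set $\{E\le\eta\}$ has measure $O(\eta^3\ln^3(2/\eta))$. This proves Theorem 2, with $c_0=3\varphi(0)$. ∎

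### 6.3 The maximum

The free density of states per spin is asymptotic to $(2/\pi^2)\ln(1/|\varepsilon|)$. Hence

$$|1-n|\sim\frac4{\pi^2}|\mu_0|\ln\frac1{|\mu_0|},\qquad \frac2{\pi^2}-W_0\sim\frac{\mu_0^2}{\pi^2}\ln\frac1{|\mu_0|}.$$

Put $\mu_*=\pi|U|\,[c_0/(2\ln(1/|U|))]^{1/2}$. The doping $x\delta_*$ corresponds to $|\mu_0|\sim x\mu_*$, and there $2/\pi^2-W_0\sim c_0x^2U^2/2$. Theorems 1 and 2 now give eqs. (2.6) and (2.7).

Throughout the range of Theorem 1 we have $W_2=c_0\ln|\mu_0|+O(1)$. We also have $2/\pi^2-W_0\ge cxU^2$ when $x=|\mu_0|/\mu_*\ge1$. These bounds exclude a maximum at very small or very large $x$. On compact intervals of $x$, eq. (2.6) holds uniformly and has its only maximum at $x=1$. This proves the Corollary. ∎

## 7. Discussions

The quantity $W_L(\Omega)$ is the current that follows a weak electric impulse, averaged over a time $1/\Omega$. Theorem 1 says that this current keeps its Fermi liquid value for times as long as any power of $1/|U|$. Any order that the ground state may develop is invisible at this accuracy, for either sign of $U$.

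The downturn found in ref. [2] is therefore a property of the exact ground state. In the range considered it is logarithmic in the doping, not linear. It comes entirely from the second term of $W_2$, since the total weight stays regular at this order. Weight is thus moved to finite frequencies, as Okabe inferred from his curves. The divergence found in ref. [3] is exactly logarithmic, and its amplitude is fixed by the flat sides of the Fermi surface.

The results have definite limits. We have not taken $\Omega\to0$ at fixed $U$. Since $W_L(\Omega)$ increases with $\Omega$, eq. (2.3) gives an upper bound on the strict delta-function weight, but no lower bound. The interval $|1-n|<|U|^{2-\nu}$ is excluded, because the deformation of the Fermi surface is not controlled there. We have not estimated $U_0$ or evaluated the integral (2.5).

In summary, the second-order formula for the Drude weight holds for the exact ground state at every power-law resolution. Its singularity at half filling is given by eq. (2.4). The weight has its maximum at the doping $\delta_*$, where it crosses over from metallic to doped-insulator behaviour according to eq. (2.6).

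## Appendix: Norm of a Graph Operator

### A.1 Statement

Call a family $X=(X_x)$ of odd operators *$\beta$-bounded* if the operator matrix $(\{X_x,X_y^*\})_{x,y}$ has norm at most $\beta^2$. For such a family,

$$\Big\|\sum_xf_xX_x\Big\|\le\beta\|f\|_2,\tag{A.1}$$

because $\|A\|^2\le\|\{A,A^*\}\|$. Fermion fields are $1$-bounded.

Regard the amplitude of $G$ as a kernel with one position variable for each leg. Divide the legs into inputs $I\ne\emptyset$, outputs $O\ne\emptyset$ and field legs $F$. For each $l\in F$ substitute a $1$-bounded family $X^l$. Assume that the operators of different families, and their adjoints, anticommute. The result is an operator $\mathcal A$ from $(\ell^2)^{\otimes I}\otimes\mathcal F$ to $(\ell^2)^{\otimes O}\otimes\mathcal F$, where $\mathcal F$ is the space on which the families act. We shall prove

$$\|\mathcal A\|\le Cw_j(G).\tag{A.2}$$

For $0\le h\le j$, an *$h$-block* is a two-edge-connected component of the subgraph formed by all vertices and the lines of scale $<h$. The $0$-blocks are the single vertices. The *outer* half-lines of a block are the half-lines at its vertices that do not belong to its own lines.

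A marking of half-lines is *admissible* if every block has exactly two unmarked outer half-lines. We first show, by induction on the number of vertices, that

$$\|\mathcal A\|\le C\max_{\rm admissible}\ \prod_{\rm marked}(\ell\lambda^{\rm scale})^{1/2}.\tag{A.3}$$

### A.2 A branch with only field legs

Suppose that a bridge cuts off a branch all of whose legs are field legs. Their number is odd. Summing over the branch gives an odd family $Y_x$, indexed by the free end of the bridge.

Put $P^l_{yy'}=X^l_yX^{l*}_{y'}$ and $M^l_{yy'}=\{X^l_y,X^{l*}_{y'}\}$. The anticommutator $\{Y_x,Y^*_{x'}\}$ is the contraction of two copies of the branch kernel with

$$\prod_lP^l+\prod_l(M^l-P^l).$$

The term without any $M^l$ cancels, because the number of factors is odd. Even operators of different families commute. Therefore

$$(\{Y_x,Y_{x'}^*\})_{x,x'}=\sum_{I'\ne\emptyset}\pm\,\mathcal A_{I'}\Big(\prod_{l\in I'}M^l\Big)\mathcal A_{I'}^*.\tag{A.4}$$

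Here $\mathcal A_{I'}$ is the operator of the branch with inputs $I'$ and with the bridge as output. Thus $Y$ is $C\max_{I'}\|\mathcal A_{I'}\|$-bounded.

Apply the induction hypothesis to the branch, and to the rest of the graph with $Y$ as a field leg. No block contains the bridge, so the two markings combine to an admissible one. This proves eq. (A.3) in this case.

### A.3 The remaining case

Suppose now that no such branch exists. Delete the field legs and join all inputs and outputs to one extra vertex. The resulting graph is two-edge-connected.

We can therefore cover the lines, inputs and outputs by successive paths, called *ears*. The first ear runs from an input to an output. Each later ear starts at a vertex already reached and passes only through new vertices. It ends at a vertex reached earlier, or on an input or output. To construct it, take an unused half-line at a reached vertex and follow a cycle through it.

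Every vertex is interior to exactly one ear. Leave unmarked the two half-lines by which that ear passes through it, and mark the others.

To make the marking admissible, first construct the ears with the $j$-blocks contracted to points. Then replace each $h$-block by its graph of $(h-1)$-blocks, for $h=j,\dots,1$. This graph is two-edge-connected. We may therefore continue the ear through it along a path, and cover its remaining lines by new ears, listed directly after that ear. The markings already made do not change.

We now write $\pm\mathcal A$ as a product of operators. Give each ear a register $\ell^2$ that holds a lattice position. Three kinds of operation occur.

1. A line or leg of the ear acts on its register by convolution with $\check g_e$. The norm is at most one.
2. A field leg at an interior vertex acts as $\sum_y\check g_e(x-y)X_y^l$, where $x$ is the position in the register. By eq. (A.1), the norm is at most $(\ell\lambda^{\rm scale})^{1/2}$.
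3. An end of an ear at a vertex is implemented while the register of the ear through that vertex holds its position $x$. We create, or project out, the register of the ending ear in the state $\check{\mathbf 1}_X(\cdot-x)$, where $X$ is the support of $g_e$. The norm is again at most $(\ell\lambda^{\rm scale})^{1/2}$.

Insert the ears into the sequence of operations one after another. An ear with both ends at vertices is created at whichever comes first, is traversed at once, and is projected out at the other. An ear ending on an input is traversed just before its other end. An ear ending on an output is traversed just after its other end.

Reordering the field legs changes only the overall sign. Each marked half-line has supplied one factor, so eq. (A.3) follows.

### A.4 Power counting

An admissible marking has two marks at each vertex. The product in eq. (A.3) is therefore $\ell^p\lambda^{\sum_{h\ge1}N_h/2}$, where $N_h$ counts the marked half-lines of scale $\ge h$. It suffices to find two such marks in every cluster counted by $\gamma_h$.

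If the cluster is a single block, it has at least four outer half-lines, all of scale $\ge h$. At least two of them are marked.

Otherwise its blocks form a tree with at least two leaves. A leaf has one outer half-line of scale $<h$ and an odd number of scale $\ge h$. If that number is one, momentum conservation assigns the same momentum to two functions with disjoint supports, and the amplitude vanishes. If it is three or more, at least one of these half-lines is marked. The two leaves thus supply two marks, and eq. (A.2) is proved.

### A.5 Proof of Lemma 2

Changing the normal order joins some legs. As in Lemma 3(a), this does not increase the weight.

To apply eq. (A.2) to $q$ normal-ordered field legs, first assign each leg to its own copy of the fermions. Rotate the copies orthogonally so that the first is their normalized sum, and compress the other $q-1$ copies to the sea. The result is $q^{-q/2}$ times the normal-ordered product in one copy. (This is the second quantization of a contraction; see ref. [14].) Hence eq. (A.2) holds for normal-ordered fields as well.

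Taking one creator as output and one annihilator as input gives (c). Taking all creators as outputs and all annihilators as inputs gives (d).

By eqs. (A.4) and (A.1), singling out any one leg writes a normal-ordered graph as $\sum_kA_k\alpha_k$ or $\sum_k\alpha_k^*A_k$, with $\|A_k\|\le Cw_j$. For the empty sea this gives (a). Singling out a leg outside $X$ and applying the Schwarz inequality gives (b).

For (e), apply $\|\sum_k\alpha_k^*\phi_k\|^2\le C\sum_k\|\phi_k\|^2$ to $\phi_k=A_k\Phi$ with $k\in X$. This inequality holds because the vectors have a bounded number of excitations. ∎
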